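\documentclass[10pt,a4paper,envcountsame]{llncs}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\NE}{\mathrm{N}}
\newcommand{\OPT}{\mathrm{O}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\POPoA}{\mathrm{POPoA}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof that the Price of Stability in Undirected Shapley Network
Design Games is Below $H_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Disser, Feldmann, Klimm, and Mihal\'ak
that, in an undirected Shapley network design game with $k\geq 2$ players, every
potential minimum costs at most $\frac{k^3(k+1)/2-k^2}{1+k^3(k+1)/2-k^2}H_k$
times as much as a social optimum. Here $H_k$ is the $k$-th harmonic number. The
proof considers one deviation per player, found inside the symmetric difference
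of three paths, and uses nothing about the structure of the optimum. It yields
the factor $\frac{4k}{4k+1}H_k$, which equals theirs for $k=2$ and is smaller
for every $k\geq 3$.
\end{abstract}

\section{Introduction}

A network that is financed by its users is shaped by what each of them has to
pay. A link that would serve the whole community well may never be built if
nobody gains by being the first to use it. The Shapley network design game of
Anshelevich et al.\,\cite{ADKTWR} is the standard model for measuring the
resulting loss. In this game, each of $k$ players selects a path between two
vertices of a graph, and the users of an edge split its cost evenly. The
\emph{price of stability} compares the cheapest Nash equilibrium with the
cheapest network that connects all players.

The game admits the potential function of Rosenthal~\cite{Rosenthal}, and every
minimum of this function is an equilibrium. Anshelevich et al.\ deduced that the
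price of stability is at most $H_k=1+\frac12+\dots+\frac1k$, and showed that no
better bound holds in directed graphs. In undirected graphs, the best known lower
bound is the constant $348/155$, due to Bil\`o et al.\,\cite{BCFM}. For two
players the exact value is $4/3$~\cite{ADKTWR,CCLPS}. For three players,
Christodoulou et al.\,\cite{CCLPS} gave an upper bound of $1.65$, which Bil\`o
and Bove~\cite{BB} lowered to $286/175\approx 1.634$.

Disser et al.\,\cite{DFKM} were the first to separate the undirected from the
directed case for all $k\geq 2$. They proved that a potential minimum exceeds
the optimal cost by a factor of at most
\begin{equation}\label{eq:old}
  \frac{k^3(k+1)/2-k^2}{1+k^3(k+1)/2-k^2}\,H_k=\bigl(1-\Theta(1/k^4)\bigr)H_k .
\end{equation}
Their proof distinguishes whether some edge of the optimum is used by all
players. If so, it splits the rest of the optimum into two trees, orders the
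players along a traversal of the more expensive tree, and examines two
deviations per player. A second lemma balances the resulting estimate against
the potential by means of an auxiliary parameter.

Two later papers obtain stronger bounds for large $k$ by moving many players at
once. Mamageishvili, Mihal\'ak, and Montemezzani~\cite{MMM} proved the bound
$H_{k/2}+\epsilon$ for every $\epsilon>0$ and all sufficiently large $k$. They
construct their reroutings for three possible shapes of the optimum in turn, and
then bound the extrema of two expressions in harmonic numbers. A recent preprint
of Mamageishvili~\cite{M26} gives the bound $O((\log\log k)^2)$, using random
colorings, the flow-cut gap for multicommodity flows, and randomized rounding.

\subsection*{Our Contribution}

We prove the bound~\eqref{eq:old} for all $k\geq 2$ in about one page, and in
the sharper form $\frac{4k}{4k+1}H_k=(1-\Theta(1/k))H_k$. For large $k$ this is
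weaker than the bounds of~\cite{MMM,M26}; our aim is the simplicity of the
argument.

We let each player try out the equilibrium path of her predecessor in a cyclic
order. The idea of reaching another player's equilibrium path along edges of the
optimum, and of combining the resulting inequalities with the potential, is due
to Christodoulou et al.\,\cite{CCLPS}. Its cyclic use is due to Disser et
al.\,\cite{DFKM}, and the alternative paths in~\cite{DFKM,MMM} use the same
kinds of edges as ours. Three observations remove the remaining work.
\begin{itemize}
\item The alternative path exists for reasons of parity, by the standard
  argument from the theory of $T$-joins. Hence we need neither the tree
  structure of the optimum nor a case distinction.
\item A player who joins the path of another one pays no more on it than its
  owner did. The players' costs therefore cancel around the cycle, and one
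  deviation per player, in an arbitrary order, is enough.
\item Only the edges with a single user have to be bounded. The potential
  already overcounts all other edges by a factor of at least $3/2$, so there is
  no parameter to optimize.
\end{itemize}

\section{Problem Definition and Preliminaries}

A \emph{Shapley network design game} consists of a finite undirected graph
$G=(V,E)$ with edge costs $c_e>0$ and of $k\geq 2$ players with terminals
$s_i,t_i\in V$. A \emph{strategy} of player $i$ is a simple $s_i$-$t_i$ path,
which we identify with its edge set. We assume that each player has a strategy,
and that $s_i\neq t_i$ for at least one player. In a \emph{strategy profile}
$P=(P_1,\dots,P_k)$, let $k_e(P)$ be the number of players whose path contains
$e$. Player $i$ pays
\[
  \cost_i(P)=\sum_{e\in P_i}\frac{c_e}{k_e(P)} .
\]
The profile is a \emph{Nash equilibrium} if no player can lower her payment by
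changing only her own path.

As in~\cite{DFKM}, we write $|M|=\sum_{e\in M}c_e$ for the total cost of a set
$M\subseteq E$, and $P^j$ for the set of edges with exactly $j$ users in $P$.
The \emph{social cost} and the \emph{potential} of $P$ are
\[
  \cost(P)=\sum_{j=1}^k|P^j|
  \qquad\text{and}\qquad
  \Phi(P)=\sum_{j=1}^k H_j\,|P^j| .
\]
Profiles minimizing these functions are called \emph{social optima} and
\emph{potential minima}, respectively. Deleting the path of player $i$ from $P$
lowers $\Phi$ by exactly $\cost_i(P)$. Thus a unilateral deviation changes
$\Phi$ and the payment of the deviating player by the same amount, and every
potential minimum is a Nash equilibrium~\cite{Rosenthal}.

Let $\OPT$ be a social optimum. The \emph{price of stability} of the game is the
smallest value of $\cost(\NE)/\cost(\OPT)$ over all Nash equilibria $\NE$. The
\emph{potential-optimal price of anarchy}~\cite{KM} is the largest value of this
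ratio over all potential minima $\NE$. We denote the suprema of the two
quantities over all games with $k$ players by $\PoS(k)$ and $\POPoA(k)$. By the
above, $\PoS(k)\leq\POPoA(k)$.

Finally, $A\sd B$ denotes the symmetric difference of two sets, and player
indices are taken modulo $k$.

\section{A General Upper Bound}

We begin with the alternative paths. This is the only step that needs the graph
to be undirected.

\begin{lemma}\label{lem:path}
For any two strategy profiles $\NE$ and $\OPT$ and every $i$, player $i+1$ has a
strategy contained in $\NE_i\cup(\OPT_i\sd\OPT_{i+1})$.
\end{lemma}

\begin{proof}
If $s_{i+1}=t_{i+1}$, take the empty path. Otherwise, let
$F=\NE_i\sd\OPT_i\sd\OPT_{i+1}$. Modulo~$2$, the degree of a vertex in $F$ is
the sum of its degrees in the three paths. The contributions of $\NE_i$ and
$\OPT_i$ cancel, because these paths have the same endpoints. So $s_{i+1}$ and
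$t_{i+1}$ are the only vertices of odd degree in $F$. Every connected component
of a graph has an even number of such vertices. Hence
$F\subseteq\NE_i\cup(\OPT_i\sd\OPT_{i+1})$ contains an $s_{i+1}$-$t_{i+1}$ path.
\qed
\end{proof}

These paths allow us to bound the cost of the edges that are not shared in an
equilibrium.

\begin{lemma}\label{lem:single}
For every Nash equilibrium $\NE$ and every strategy profile $\OPT$,
\[
  |\NE^1|\leq 4\sum_{j=1}^k(k-j)\,|\OPT^j| .
\]
\end{lemma}

\begin{proof}
Let player $i+1$ deviate from $\NE$ to the path given by Lemma~\ref{lem:path}.
An edge $e\in\NE_i$ on this path keeps all its previous users, and it is now
used by both $i$ and $i+1$. So player $i+1$ pays at most
$c_e/\max\{k_e(\NE),2\}$ for it. This is the share of player $i$ in $\NE$ if
$e\notin\NE^1$, and half of that share if $e\in\NE^1$. The other edges of the
path lie in $\OPT_i\sd\OPT_{i+1}$, and she pays at most their full cost. Since
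the deviation is not profitable,
\[
  \cost_{i+1}(\NE)\;\leq\;
  \cost_i(\NE)-\tfrac12\,|\NE_i\cap\NE^1|+|\OPT_i\sd\OPT_{i+1}| .
\]
We sum over $i=1,\dots,k$. The players' costs cancel, and each edge of $\NE^1$
lies in exactly one path $\NE_i$. This leaves
\[
  \tfrac12\,|\NE^1|\;\leq\;\sum_{i=1}^k|\OPT_i\sd\OPT_{i+1}|
  \;\leq\;2\sum_{j=1}^k(k-j)\,|\OPT^j| .
\]
The last step holds because an edge of $\OPT^j$ can lie in
$\OPT_i\sd\OPT_{i+1}$ only if $i$ or $i+1$ is one of the $k-j$ players who do
not use it.
\qed
\end{proof}

It remains to compare the two potentials.

\begin{theorem}\label{thm:main}
For undirected Shapley network design games with $k\geq 2$ players,
\[
  \POPoA(k)\;\leq\;\frac{4k}{4k+1}\,H_k
  \;\leq\;\frac{k^3(k+1)/2-k^2}{1+k^3(k+1)/2-k^2}\,H_k .
\]
\end{theorem}

\begin{proof}
Let $\NE$ be a potential minimum and $\OPT$ a social optimum. For
$1\leq j\leq k$ we have
$H_k-H_j=\frac1{j+1}+\dots+\frac1k\geq\frac{k-j}{k}$. Together with
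$\Phi(\OPT)\geq\Phi(\NE)$ and Lemma~\ref{lem:single}, this gives
\begin{align*}
  H_k\,\cost(\OPT)
  &\;\geq\;\Phi(\OPT)+\frac1k\sum_{j=1}^k(k-j)\,|\OPT^j|\\
  &\;\geq\;\Phi(\NE)+\frac{|\NE^1|}{4k}
  \;\geq\;\Bigl(1+\frac1{4k}\Bigr)\cost(\NE).
\end{align*}
In the last step, the coefficient of $|\NE^1|$ is $1+\frac1{4k}$ on both sides,
and for $j\geq2$ the coefficient of $|\NE^j|$ on the left is
$H_j\geq\frac32>1+\frac1{4k}$. This proves the first inequality of the theorem.
The second holds because $x/(1+x)$ is increasing for $x>0$ and, for $k\geq2$,
\[
  k^3(k+1)/2-k^2=k\cdot\frac{k(k-1)(k+2)}{2}\;\geq\;4k .
\]
Equality holds here only for $k=2$.
\qed
\end{proof}

The proof uses only that $\NE$ is a Nash equilibrium with
$\Phi(\NE)\leq\Phi(\OPT)$. Like the argument in~\cite{DFKM}, it therefore also
covers every equilibrium that is reached from a social optimum by improving
moves. Since $\PoS(k)\leq\POPoA(k)$, the theorem has the following consequence.

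\begin{corollary}
For every $k\geq2$, the price of stability $\PoS(k)$ is at most
$\frac{4k}{4k+1}H_k$, and in particular at most the value in~\eqref{eq:old}.
\end{corollary}

\section{Two-Player Games}

For $k=2$, Theorem~\ref{thm:main} gives $\frac89\cdot\frac32=\frac43$. We recall
the example of Anshelevich et al.\,\cite{ADKTWR}, which shows that this is
tight. Take a triangle on the vertices $s_1,s_2,t$, where $t$ is the target of
both players. The two edges at $t$ cost $2$ each, and the edge $\{s_1,s_2\}$
costs $1+\epsilon$ with $0<\epsilon<1$. A player pays at most $2$ on her direct
edge, and more than $2$ on her other path. So in the only equilibrium $\NE$ both
players go directly, and $\cost(\NE)=|\NE^1|=4$. A social optimum $\OPT$ routes
one player through the source of the other and costs $3+\epsilon$. Letting
$\epsilon\to0$, we obtain $\PoS(2)=\POPoA(2)=4/3$. Since $|\OPT^1|=1+\epsilon$,
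the example also shows that the constant $4$ in Lemma~\ref{lem:single} cannot be
lowered.

\section{Conclusions}

We derived the bound of Disser et al.\,\cite{DFKM}, with $\Theta(1/k)$ in place
of $\Theta(1/k^4)$, from $k$ equilibrium inequalities and a single comparison of
potentials. The graph enters only through the parity argument of
Lemma~\ref{lem:path}, which thus accounts for the difference from the directed
case.

Our bound is tight for two players. For three players it equals
$22/13\approx1.692$, which is below the value $165/92\approx1.793$
of~\eqref{eq:old} but above the specialized bounds of~\cite{CCLPS,BB}. It would
be interesting to know whether parity can also shorten the stronger asymptotic
arguments of~\cite{MMM,M26}. Whether the price of stability in undirected graphs
is bounded by a constant remains open.

\end{document}
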